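\documentclass[a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mut}{\tilde{\mu}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ulnorm}[2]{\lVert#1\rVert_{#2,\mathrm{ul}}}
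\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\mean}[1]{\langle#1\rangle}

\title{A short proof of the time-asymptotic stability of planar\\ Navier-Stokes shocks with spatial oscillations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Q. Yuan proved that weak planar viscous shocks of the three-dimensional isentropic Navier-Stokes equations are asymptotically stable under the sum of a localized and a space-periodic perturbation, subject to a zero-mass condition. We give a short proof of the complete theorem. All the three-dimensional energy estimates come from one inequality for a linear system in which the shock does not appear. It yields the decay of the periodic far fields, the $H^3$ estimate of the perturbation, and the exponential decay of the non-zero modes. The oscillations are attached to the profile by a fixed cut-off, so the stability analysis needs no shift curves.
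\end{abstract}

\section{Introduction}

We consider a viscous isentropic gas in three dimensions,
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv m=0,\\
\p_t m+\dv(m\otimes u)+\nabla p(\rho)=\mu\Delta u+(\mu+\lambda)\nabla\dv u,
\end{cases}\qquad x\in\R^3,\ t>0,
\end{equation}
with density $\rho>0$, velocity $u$, momentum $m=\rho u$ and pressure $p(\rho)=\rho^\gamma$, $\gamma>1$. We assume $\mu>0$ and $\mu+\lambda\ge0$, and put $\mut=2\mu+\lambda$. For $U=(\rho,m)$ the system takes the form
\[
\p_tU+\sum_{i=1}^3\p_i\cF_i[U]=0,\qquad
\cF_i[U]:=\big(m_i,\ u_im+p(\rho)e_i-\mu\p_iu-(\mu+\lambda)(\dv u)e_i\big).
\]
Two states $\bar U_\pm=(\bar\rho_\pm,\bar m_{1\pm},0,0)$ form a Lax shock of the second family with speed $s$ if
\begin{gather}
s(\bar U_+-\bar U_-)=\cF_1[\bar U_+]-\cF_1[\bar U_-],\label{RH}\\
\lambda_+(\bar U_+)<s<\lambda_+(\bar U_-),\qquad s>\lambda_-(\bar U_-),\label{entropy}
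\end{gather}
where $\lambda_\pm=u_1\pm\sqrt{p'(\rho)}$. The corresponding planar viscous shock is the solution $U^s(x_1-st)$ of \eqref{NS} with $U^s=(\rho^s,m_1^s,0,0)$ and $U^s(\pm\infty)=\bar U_\pm$. We perturb it by taking
\begin{equation}\label{ic}
U(x,0)=U^s(x_1)+w_0(x)+(\bar\phi_0,\bar\psi_0)(x).
\end{equation}
Here $w_0$ is an $\R^4$-valued function of mean zero on $\T^3=(\R/\mathbb Z)^3$, and $(\bar\phi_0,\bar\psi_0)\in H^3\cap L^1(\R\times\T^2)$.

\medskip
In one dimension, the stability of viscous shocks goes back to Il'in and Ole\u{\i}nik \cite{IO} for scalar laws. For systems, Matsumura and Nishihara \cite{MN} and Goodman \cite{G} treated perturbations of zero mass by estimating their anti-derivatives. Xin, Yuan and Yuan \cite{XYY} found that a periodic perturbation contributes to the final position of a scalar viscous shock. Their ansatz joins two periodic solutions along a shift curve, and Huang and Yuan \cite{HY} carried it over to the one-dimensional Navier-Stokes equations.

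In three dimensions, Wang and Wang \cite{WW} proved stability on $\R\times\T^2$ for small $H^2$ perturbations of arbitrary mass, up to a time-dependent shift whose limit is not determined. Huang and Xu \cite{HX} recently treated perturbations in $H^3\cap\dot H^{-1}(\R^3)$ for a heat-conducting gas. Neither result allows oscillations at infinity. The problem \eqref{NS}, \eqref{ic} was solved by Yuan \cite{Y}, following the scalar case \cite{Ys}. Yuan's idea is to take anti-derivatives of the transverse average only, and to control the remainder by the Poincar\'e inequality on $\T^2$. It has since been applied to several other problems \cite{CLX,HXXY,Wu}.

\medskip
Here we reprove the main theorem of \cite{Y}. We keep the idea just described, together with Yuan's multiplier for the anti-derivatives. The fourteen lemmas that make up the energy estimates of \cite{Y} are replaced by four. The savings have three sources.
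\begin{itemize}
\item[i)] With the pressure as an unknown, \eqref{NS} consists of a material derivative and a constant-coefficient operator multiplied by a diagonal matrix. One computation then gives an energy inequality of every order for the associated linear system (Lemma \ref{Lem-linear}). We apply it three times. Its undifferentiated terms carry a small factor, so a crude estimate of the anti-derivatives is enough to close the argument.
\item[ii)] We do not project the nonlinear system onto its non-zero modes. The transverse derivatives of the solution itself solve a homogeneous linear system and have zero transverse mean. Hence every solution that stays near a constant state becomes planar exponentially fast (Lemma \ref{Lem-planar}). Neither the shock nor the ansatz enters this step.
\item[iii)] We attach the periodic solutions to a fixed translate of the profile, using a cut-off $\chi$ with $\sum_{n\in\mathbb Z}\chi'(\cdot+n)=1$. The mass created by this operation is exactly an average over $\T^3$. This gives the zero-mass condition directly, and the remaining error is a second difference of the flux.
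\end{itemize}
The individual tools are known. Cross terms that recover the dissipation of the density go back to Matsumura and Nishida \cite{MNi} and Kawashima \cite{K}, and uniformly local Sobolev spaces to Kato \cite{Kato}. Compactly supported mass correctors appear in Hsiao and Liu \cite{HL}. Differentiation along a symmetry of the profile is also used in \cite{HX} to obtain decay rates. Apart from calculus inequalities, we quote only the classical local existence and regularity theory.

\medskip
\textbf{Outline of the paper.} Section \ref{Sec-main} defines the ansatz and states the theorem. Section \ref{Sec-pre} contains the linear inequality. The perturbation problem is set up in Section \ref{Sec-prob}, estimated in Section \ref{Sec-esti} and solved locally in Section \ref{Sec-local}. Section \ref{Sec-stab} concludes the proof. The appendices compare our ansatz with that of \cite{Y} and bound its error.

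\medskip
\textbf{Notations.}

1) We write $\Omega=\R\times\T^2$, $\mean f=\int_{\T^3}f\,dx$, $f^\flat=\int_{\T^2}f\,dx_2dx_3$ and $f^\sharp=f-f^\flat$. The components of a vector in $\R^4$ are numbered $0,1,2,3$.

2) $\jump\cdot$ is the jump between the end states, and $\delta=|\jump\rho|=|\bar\rho_+-\bar\rho_-|$. We put $\e=\norm{w_0}_{H^6(\T^3)}$. Both $\delta$ and $\e$ are small throughout.

3) $\norm\cdot_k$ is the norm of $H^k(\Omega)$, or of $H^k(\T^3)$ when we work on the torus, and $\norm\cdot=\norm\cdot_0$. Functions of $x_1$ are regarded as functions on $\Omega$. The space $H^k_{\rm ul}$ has the norm $\ulnorm fk=\sup_y\norm f_{H^k(Q_y)}$, where $Q_y=(y,y+1)\times\T^2$.

4) The positive constants $c,C$, and those implied by $\lesssim$ and $\sim$, may depend on $\gamma,\mu,\lambda$, on the order of differentiation, and on a compact subset of $(0,\infty)\times\R$ containing $(\bar\rho_-,\bar u_{1-})$. They do not depend on $\delta$, on the perturbation or on time.

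\section{Ansatz and main result}\label{Sec-main}

Let $U_\pm=(\rho_\pm,m_\pm)$ be the periodic solutions of \eqref{NS} with data $\bar U_\pm+w_0$, and let $w_\pm=U_\pm-\bar U_\pm$. The following fact is known \cite{HXY}; we reprove it in Section \ref{Sec-pre}.

\begin{Lem}\label{Lem-per}
For small $\e$, the solutions $U_\pm$ exist in $C([0,\infty);H^6(\T^3))$ and satisfy $\mean{w_\pm}=0$ and $\norm{w_\pm}_{H^6(\T^3)}\lesssim\e e^{-ct}$.
\end{Lem}

The failure of $U_\pm$ to satisfy the Rankine-Hugoniot conditions is measured by
\begin{equation}\label{hM}
h:=\cF_1[U_+]-\cF_1[U_-]-s(U_+-U_-),\qquad M(t):=\int_t^\infty\mean h\,d\tau .
\end{equation}
By \eqref{RH} and Lemma \ref{Lem-per}, we have $\norm h_{H^5(\T^3)}+|M|\lesssim\e e^{-ct}$, and the density component $M_0$ vanishes. Moreover,
\[
M_1(0)=\int_0^\infty\Big(\big\langle u_{1+}m_{1+}+p(\rho_+)-u_{1-}m_{1-}-p(\rho_-)\big\rangle-\jump{u_1m_1+p}\Big)dt .
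\]
The \emph{zero-mass condition} of \cite{Y} is
\begin{equation}\label{zero-mass}
\int_\Omega\bar\psi_{01}\,dx-s\int_\Omega\bar\phi_0\,dx=M_1(0).
\end{equation}
As in \cite{Y}, we set
\begin{gather*}
X_0=-\frac1{\jump\rho}\int_\Omega\bar\phi_0\,dx,\qquad Y_0=-\frac1{\jump{m_1}}\int_\Omega\bar\psi_{01}\,dx,\\
(\phi_0,\psi_0)=\big(\rho^s(x_1)-\rho^s(x_1-X_0),\ m_1^s(x_1)-m_1^s(x_1-Y_0),\ 0,\ 0\big)+(\bar\phi_0,\bar\psi_0),\\
(\Phi_0,\Psi_{01})(x_1)=\int_{-\infty}^{x_1}(\phi_0,\psi_{01})^\flat\,dy_1 .
\end{gather*}
Since $\jump{m_1}=s\jump\rho$, the definition of $Y_0$ presupposes $s\ne0$. In the frame $\bar u_{1-}=-\bar u_{1+}$ used in \cite{Y}, one has $s\gtrsim1$. We allow any frame with $s\neq0$, and let the constant $\gamma_0$ below depend on a lower bound for $|s|$. Condition \eqref{zero-mass} can be written as
\begin{equation}\label{zero-mass-2}
\jump{m_1}(X_0-Y_0)=M_1(0).
\end{equation}

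\textbf{Ansatz.} Let $\chi'$ be the convolution of $\mathbf 1_{[-1/2,1/2]}$ with a fixed mollifier supported in $[-\frac12,\frac12]$, and let $\chi(-\infty)=0$. Then $\chi=0$ on $(-\infty,-1]$, $\chi=1$ on $[1,\infty)$, and $\sum_n\chi'(\cdot+n)=1$. Consequently
\begin{equation}\label{unfold}
\int_\Omega\chi'(x_1-y)f(x)\,dx=\mean f\qquad\text{for all }y\in\R,\ f\in L^1(\T^3).
\end{equation}
From now on the profile and $\chi$ are evaluated at $\xi:=x_1-st-X_0$, unless another argument is shown. Our ansatz is
\begin{equation}\label{ansatz}
\hat U=(\hat\rho,\hat m):=U^s+(1-\chi)w_-+\chi w_++M(t)\chi',\qquad\hat u:=\hat m/\hat\rho .
\end{equation}

The theorem of \cite{Y} is phrased in terms of a different ansatz. With $\eta=(\rho^s-\bar\rho_-)/\jump\rho$, it is
\begin{equation}\label{ansatz-Y}
\tilde\rho=\rho_-+(\rho_+-\rho_-)\,\eta(x_1-st-X(t)),\qquad
\tilde m=m_-+(m_+-m_-)\,\eta(x_1-st-Y(t)),
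\end{equation}
and $\tilde u=\tilde m/\tilde\rho$. The curves start from $(X_0,Y_0)$, and in our notation their equations are
\begin{equation}\label{ode}
X'=\frac{\int_\Omega h_0\,\eta'(x_1-st-X)\,dx}{\int_\Omega(\rho_+-\rho_-)\,\eta'(x_1-st-X)\,dx},\qquad
Y'=\frac{\int_\Omega h_1\,\eta'(x_1-st-Y)\,dx}{\int_\Omega(m_{1+}-m_{1-})\,\eta'(x_1-st-Y)\,dx}.
\end{equation}
The next lemma, proved in Appendix \ref{App-shift}, serves only to express our conclusions in these terms.

\begin{Lem}\label{Lem-shift}
Suppose that \eqref{zero-mass} holds and that $\e\le\gamma_0\delta$ with $\gamma_0$ small. Then $X$ and $Y$ exist for all $t\ge0$, and both converge to $X_0$. Moreover, $(\tilde\rho,\tilde u)-(\hat\rho,\hat u)$ belongs to $C([0,\infty);H^4(\Omega))$, and its $H^4$ norm decays exponentially.
\end{Lem}

\begin{Thm}[Yuan \cite{Y}]\label{Thm}
Let \eqref{RH} and \eqref{entropy} hold. There are positive constants $\delta_0,\gamma_0,\nu_0$ with the following property. Suppose that $\delta\le\delta_0$ and
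\begin{itemize}
\item[1)] $\mean{w_0}=0$ and $\e=\norm{w_0}_{H^6(\T^3)}\le\gamma_0\delta$;
\item[2)] $(\bar\phi_0,\bar\psi_0)\in H^3\cap L^1(\Omega)$ and $\nu:=\norm{(\phi_0,\psi_0)}_{H^3(\Omega)}+\norm{(\Phi_0,\Psi_{01})}_{L^2(\R)}\le\nu_0$;
\item[3)] condition \eqref{zero-mass} is satisfied.
\end{itemize}
Then \eqref{NS}, \eqref{ic} has a unique global classical solution, periodic in $(x_2,x_3)$, such that
\begin{equation}\label{exist}
\begin{aligned}
(\rho-\tilde\rho,u-\tilde u)&\in C([0,\infty);H^3(\Omega)),&\qquad \rho-\tilde\rho&\in L^2(0,\infty;H^3(\Omega)),\\
u_1-\tilde u_1&\in L^2(0,\infty;L^2(\Omega)),&\nabla(u-\tilde u)&\in L^2(0,\infty;H^3(\Omega)).
\end{aligned}
\end{equation}
It converges to the shock shifted by $X_0=X(\infty)=Y(\infty)$,
\begin{equation}\label{behavior}
\lim_{t\to\infty}\norm{(\rho,u)(\cdot,t)-(\rho^s,u_1^s,0,0)(x_1-st-X_0)}_{W^{1,\infty}(\R^3)}=0,
\end{equation}
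and, with $C,c>0$ independent of $\delta,\e,\gamma_0,\nu$ and $t$,
\begin{equation}\label{exp}
\norm{(\rho^\sharp,u^\sharp)(\cdot,t)}_{L^\infty(\R^3)}\le C(\e+\nu)e^{-ct}.
\end{equation}
\end{Thm}

\begin{Rem}
We use the relation $\e\le\gamma_0\delta$ only to pass between \eqref{ansatz} and \eqref{ansatz-Y}. The stability of \eqref{ansatz} itself, Theorem \ref{Thm-pert}, requires no relation between $\e$ and $\delta$.
\end{Rem}

\section{Preliminaries}\label{Sec-pre}

\begin{Lem}\label{Lem-shock}
The profile exists, is unique up to translation, and equals $\bar U_-+\eta\jump U$. The functions $\rho^s$ and $u_1^s$ are decreasing, and $s-\bar u_{1-}\sim1$. For a suitable origin of the $x_1$-axis, which we fix from now on,
\begin{equation}\label{tail}
|\p_\xi^k(U^s-\bar U_\pm)|\lesssim\delta e^{-c\delta|\xi|}\qquad\text{for }\pm\xi\ge0,\ k\ge0.
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{RH}, the number $j=\bar\rho_\pm(s-\bar u_{1\pm})$ does not depend on the sign. By \eqref{entropy},
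\[
\bar\rho_+\sqrt{p'(\bar\rho_+)}<j<\bar\rho_-\sqrt{p'(\bar\rho_-)},
\]
so $\bar\rho_+<\bar\rho_-$ and $j\sim1$. Put $v=1/\rho^s$ and $v_\pm=1/\bar\rho_\pm$. The mass equation says that $m_1^s=s\rho^s-j$, that is, $u_1^s=s-jv$. The integrated momentum equation is then
\[
\mut jv'=-j^2(v-v_-)-(v^{-\gamma}-v_-^{-\gamma})=b(v)(v-v_-)(v_+-v),
\]
where $b\sim1$ is the second divided difference of $v^{-\gamma}$ at $v_-,v,v_+$. So $v$ increases from $v_-$ to $v_+$. If $v(0)=(v_-+v_+)/2$, the equation and its derivatives give \eqref{tail}.
\end{proof}

Let $l\ge\max\{k,2\}$. The Sobolev product estimates on the cells $Q_n$, squared and summed over $n\in\mathbb Z$, give
\begin{gather}
\norm{fg}_k\lesssim\ulnorm fl\norm g_k,\qquad\norm{fg}_k\lesssim\norm f_l\ulnorm gk,\label{product}\\
\norm{[\p^\alpha,f]g}\lesssim\ulnorm{\nabla f}l\norm g_k\qquad\text{for }|\alpha|\le k+1.\label{commutator}
\end{gather}
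We also use freely that smooth functions act on $H^l(Q_y)$ by composition when $l\ge2$.

\medskip
\textbf{The pressure as an unknown.} To $U=(\rho,m)$ we associate $V=(P,u)$, where $P=p(\rho)$. The symbols $\bar V_\pm$, $V^s$ and $\hat V$ have the corresponding meaning. For $W=(q,z)$ with values in $\R\times\R^3$, let
\begin{gather*}
\cL W:=\big(\dv z,\ \nabla q-\mu\Delta z-(\mu+\lambda)\nabla\dv z\big),\qquad B(P):=\operatorname{diag}(\gamma P,\rho^{-1},\rho^{-1},\rho^{-1}),\\
\cP_VW:=(\p_t+u\cdot\nabla)W+B(P)\cL W.
\end{gather*}
Then \eqref{NS} is equivalent to $\cP_VV=0$. Given a reference function $V_*=(P_*,u_*)$, it is also equivalent to the following equation for $W=V-V_*$:
\begin{equation}\label{difference}
\cP_VW=-z\cdot\nabla V_*-\big(B(P)-B(P_*)\big)\cL V_*-\cP_{V_*}V_* .
\end{equation}
In the rest of this section the spatial domain is either $\Omega$ or $\T^3$. We put
\[
\BB_k(T):=\big\{(q,z)\in C([0,T];H^k):\ z\in L^2(0,T;H^{k+1})\big\}.
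\]

\begin{Lem}[Classical local theory; see \cite{VH,MNi,K}]\label{Lem-local}
Let $k\ge3$. Suppose that $V_*\in C([0,\infty);H^{k+2}_{\rm ul})$, $\inf P_*>0$ and $\cP_{V_*}V_*\in C([0,\infty);H^k)$. If $V(0)-V_*(0)\in H^k$ and $\inf P(0)>0$, then \eqref{NS} has a unique maximal solution with $V-V_*\in\BB_k(T)$ for all $T<T_{\max}$. If $\norm{V-V_*}_k+\norm{1/P}_{L^\infty}$ stays bounded, then $T_{\max}=\infty$.
\end{Lem}

This is the usual iteration for a transport equation coupled to a parabolic system, which is bounded in $\BB_k$ and contracts in $L^2$. The reference function does not affect it. Indeed, the right side of \eqref{difference} contains no derivative of $W$ and is locally Lipschitz on $H^k$, and the coefficients are handled by \eqref{product} and \eqref{commutator}.

The next lemma is our main tool. For $W=(q,z)$ and $G=(f,g)$ we write
\[
\cD_k(W):=\norm{\nabla q}_{k-1}^2+\norm{\nabla z}_k^2,\qquad[G]_k:=\norm f_k+\norm g_{k-1}.
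\]

\begin{Lem}\label{Lem-linear}
Let $k\ge2$, and let $\bar V$ be one of $\bar V_\pm$. Let $V$ solve \eqref{NS} on $[0,T]$ with $\ulnorm{V-\bar V}{\max\{k,3\}}\le\kappa$, where $\kappa$ is small. There is a quadratic form $E_k(W)\sim\norm W_k^2$, depending on $V(t)$, with the following property. If $W\in\BB_k(T)$ and $\cP_VW=G$ with $[G]_k\in L^2(0,T)$, then
\begin{equation}\label{linear}
\frac d{dt}E_k(W)+c\,\cD_k(W)\lesssim\kappa\norm q^2+[G]_k^2+\int\big(|fq|+|g\cdot z|\big)dx .
\end{equation}
\end{Lem}

\begin{proof}
For $|\alpha|\le k$, the function $W_\alpha=(q_\alpha,z_\alpha)=\p^\alpha W$ satisfies
\[
\cP_VW_\alpha=\p^\alpha G+C_\alpha,\qquad C_\alpha=-[\p^\alpha,u]\cdot\nabla W-[\p^\alpha,B(P)]\cL W.
\]
Here $C_0=0$, and $\norm{C_\alpha}\lesssim\kappa\cD_k^{1/2}$ by \eqref{commutator}. Since $V$ is a solution,
\[
\p_t\rho+\dv(\rho u)=0,\qquad\p_t\frac1{\gamma P}+\dv\frac u{\gamma P}=\frac{\gamma+1}{\gamma P}\dv u .
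\]
Multiply by $B^{-1}W_\alpha$ and integrate; for $|\alpha|=k$ this is justified by Friedrichs mollifiers. The terms $q_\alpha\dv z_\alpha$ and $z_\alpha\cdot\nabla q_\alpha$ cancel, and we obtain
\begin{multline*}
\frac12\frac d{dt}\int B^{-1}W_\alpha\cdot W_\alpha+\mu\norm{\nabla z_\alpha}^2+(\mu+\lambda)\norm{\dv z_\alpha}^2\\
=\int\frac{\gamma+1}{2\gamma P}(\dv u)\,q_\alpha^2+\int(\p^\alpha G+C_\alpha)\cdot B^{-1}W_\alpha .
\end{multline*}
For $\alpha=0$, the right side is bounded by that of \eqref{linear}. For $\alpha\ne0$ we have $\norm{q_\alpha}+\norm{\rho z_\alpha}_1\lesssim\cD_k^{1/2}$. After one derivative is moved from $\p^\alpha g$ to $\rho z_\alpha$, the right side is $\lesssim\kappa\cD_k+[G]_k\cD_k^{1/2}$. Thus $E^0:=\frac12\sum_{|\alpha|\le k}\int B^{-1}W_\alpha\cdot W_\alpha$ satisfies
\begin{equation}\label{sym}
\frac d{dt}E^0+c\norm{\nabla z}_k^2\lesssim\kappa\cD_k+[G]_k\cD_k^{1/2}+\kappa\norm q^2+\int\big(|fq|+|g\cdot z|\big).
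\end{equation}

Next, the equation $\cP_VW=G$ and \eqref{product} give
\[
\norm{\p_tz+\bar\rho^{-1}\nabla q}_{k-1}\lesssim\kappa\norm{\nabla q}_{k-1}+\norm{\nabla z}_k+[G]_k,\qquad
\norm{\p_tq}_{k-1}\lesssim\cD_k^{1/2}+[G]_k .
\]
With $(\cdot,\cdot)$ the inner product of $H^{k-1}$, Young's inequality yields
\begin{equation}\label{cross}
\frac d{dt}(z,\nabla q)=(\p_tz,\nabla q)-(\dv z,\p_tq)\le-c\norm{\nabla q}_{k-1}^2+C\norm{\nabla z}_k^2+C[G]_k^2 .
\end{equation}
Set $E_k=E^0+\theta(z,\nabla q)$, with $\theta>0$ small and independent of $\kappa$. Adding $\theta$ times \eqref{cross} to \eqref{sym} produces $c\cD_k$ on the left. This absorbs $\kappa\cD_k$, and Young's inequality disposes of $[G]_k\cD_k^{1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem-per}]
Apply Lemma \ref{Lem-local} on $\T^3$ with $k=6$ and $V_*=\bar V_\pm$. The difference $W=V-\bar V_\pm$ solves $\cP_VW=0$. The mean of $U$ is conserved. So, as long as $\norm W_6\le\kappa$, the Poincar\'e inequality gives
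\[
\norm W\lesssim\norm{U-\bar U_\pm}\lesssim\norm{\nabla U}\lesssim\norm{\nabla W}.
\]
Hence $\norm W_6^2\lesssim\cD_6$, and for a fixed small $\kappa$, \eqref{linear} becomes $E_6'+cE_6\le0$. Thus $\norm W_6\lesssim\e e^{-ct}$. For small $\e$ this stays below $\kappa/2$, so the solution is global.
\end{proof}

\section{Reformulated problem}\label{Sec-prob}

By \eqref{ansatz}, \eqref{tail} and Lemma \ref{Lem-per},
\begin{equation}\label{close}
\ulnorm{V^s-\bar V_-}5\lesssim\delta,\qquad\ulnorm{\hat V-V^s}5\lesssim\e e^{-ct}.
\end{equation}
The errors of the ansatz in the two forms of the system are $\cR:=\p_t\hat U+\sum_i\p_i\cF_i[\hat U]$ and $R:=\cP_{\hat V}\hat V$. They are estimated in Appendix \ref{App-error}.

\begin{Lem}\label{Lem-error}
We have $R\in C([0,\infty);H^3(\Omega))$ and $\cR^\flat=\p_1S$ for some $S\in C([0,\infty);L^2(\R))$. Moreover, $\norm R_3+\norm S\lesssim\e e^{-ct}$.
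\end{Lem}

We write the perturbation in both sets of variables,
\[
(\phi,\psi):=U-\hat U,\qquad W=(q,z):=V-\hat V.
\]
When one of them is small in $H^3$, their $H^3$ norms are comparable. We consider data such that
\begin{equation}\label{data}
W(0)\in H^3(\Omega),\qquad(\phi,\psi_1)^\flat(0)=\p_1(\Phi,\Psi)(0)\quad\text{for some }(\Phi,\Psi)(0)\in L^2(\R).
\end{equation}
For $t>0$ we \emph{define} $(\Phi,\Psi)$ by integrating in time the equations
\begin{equation}\label{anti}
\begin{cases}
\p_t\Phi=-\psi_1^\flat-S_0,\\[2pt]
\p_t\Psi=-\Big(\dfrac{m_1^2}\rho+p(\rho)-\dfrac{\hat m_1^2}{\hat\rho}-p(\hat\rho)\Big)^\flat+\mut\,\p_1z_1^\flat-S_1,
\end{cases}
\end{equation}
and we put $N(t):=\norm W_3+\norm{(\Phi,\Psi)}$.

\begin{Thm}\label{Thm-pert}
There is $\kappa_0>0$ such that, if \eqref{data} holds and $\delta+\e+N(0)\le\kappa_0$, then \eqref{NS} has a unique solution with $W\in\BB_3(T)$ for all $T$. For every $t\ge0$ it satisfies
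\begin{equation}\label{apriori}
N(t)^2+\int_0^t\big(\norm q_3^2+\norm{z_1}^2+\norm{\nabla z}_3^2\big)d\tau\lesssim N(0)^2+\e,
\end{equation}
and $\norm{W(t)}_{W^{1,\infty}}\to0$ as $t\to\infty$.
\end{Thm}

The theorem rests on the following two statements.

\begin{Prop}[A priori estimates]\label{Prop-apriori}
There is $\kappa>0$ such that \eqref{apriori} holds on $[0,T]$ for every solution with $W\in\BB_3(T)$ that satisfies \eqref{data} and $\delta+\e+\sup_{[0,T]}N\le\kappa$.
\end{Prop}

\begin{Prop}[Local existence]\label{Prop-local}
Suppose that \eqref{data} holds and $N(0)$ is small. Then there is a unique maximal solution with $W\in\BB_3(T)$ for $T<T_{\max}$, and it is global if $N$ stays small. Moreover, $(\Phi,\Psi)\in C^1([0,T_{\max});L^2(\R))$ and $\p_1(\Phi,\Psi)=(\phi,\psi_1)^\flat$.
\end{Prop}

\section{A priori estimates}\label{Sec-esti}

We work under the hypotheses of Proposition \ref{Prop-apriori}. All constants are independent of the small number $\kappa$. The undifferentiated quantity to be controlled is
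\[
n(t):=\norm{(q,z_1)}.
\]
The map $(P,u_1)\mapsto(\rho,m_1)$ is a diffeomorphism. Hence $(\phi,\psi_1)=\Gamma(q,z_1)$ for a matrix function $\Gamma$ with $|\Gamma|+|\Gamma^{-1}|\lesssim1$ and $|\nabla\Gamma|\lesssim\kappa$. In particular $n\sim\norm{(\phi,\psi_1)}$. The Poincar\'e inequality on $\T^2$ gives $\norm{(\phi,\psi_1)^\sharp}\lesssim\norm{\nabla W}+\kappa n$, and therefore
\begin{equation}\label{poincare}
n\lesssim\norm{\p_1(\Phi,\Psi)}+\norm{\nabla W}.
\end{equation}

\begin{Lem}\label{Lem-anti}
There is a functional $\cA(t)$ with $c\norm{(\Phi,\Psi)}^2-Cn^2\le\cA\le CN^2$ such that
\begin{equation}\label{est-anti}
\cA'+cn^2\lesssim\norm{\nabla W}^2+\e e^{-ct}.
\end{equation}
\end{Lem}

\begin{proof}
Taylor expansion in \eqref{anti}, together with \eqref{close}, gives
\begin{equation}\label{anti-lin}
\begin{cases}
\p_t\Phi+\p_1\Psi=r_0,\\
\p_t\Psi+2u_1^s\p_1\Psi+\big(p'(\rho^s)-(u_1^s)^2\big)\p_1\Phi-\mut\,\p_1z_1^\flat=r_1,
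\end{cases}
\end{equation}
where $|r_0|+|r_1|\lesssim|S|+\big(|(\phi,\psi_1)|^2+\e e^{-ct}|(\phi,\psi_1)|\big)^\flat$. Let $\Theta$ be any of $\Phi,\Psi,\p_1\Phi,\p_1\Psi$. Then $\norm\Theta+\norm\Theta_{L^\infty}\lesssim\kappa$, so
\begin{equation}\label{rem}
\int_\R(|r_0|+|r_1|)|\Theta|\,dx_1\lesssim\kappa n^2+\e e^{-ct}=:\varrho .
\end{equation}

We may assume that $\bar u_{1-}=0$. Indeed, replace $x_1,\psi_1,\Psi,r_1$ by
\[
x_1-\bar u_{1-}t,\qquad\psi_1-\bar u_{1-}\phi,\qquad\Psi-\bar u_{1-}\Phi,\qquad r_1-\bar u_{1-}r_0,
\]
and subtract $\bar u_{1-}$ from $u_1^s,\hat u_1$ and $s$. This Galilean change preserves \eqref{poincare}, \eqref{anti-lin}, \eqref{rem} and the identity $\rho z_1=\psi_1-\hat u_1\phi$. Now $|\hat u_1|+|\rho-\bar\rho_-|\lesssim\kappa$, so that identity gives
\begin{equation}\label{z-psi}
\norm{z_1^\flat-\bar\rho_-^{-1}\p_1\Psi}\lesssim\kappa n .
\end{equation}
By Lemma \ref{Lem-shock}, $s\sim1$, $\rho^s$ decreases, and $u_1^s$ decreases from $0$. Thus the weight $a:=\big(p'(\rho^s)-(u_1^s)^2\big)^{-1}$ satisfies
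\[
a\sim1,\qquad0\le a'\lesssim\delta,\qquad(au_1^s)'\le0 .
\]
Multiply \eqref{anti-lin} by $(\Phi,a\Psi)$ and integrate. Since $\p_ta=-sa'$,
\[
\frac12\frac d{dt}\int(\Phi^2+a\Psi^2)=\int(au_1^s)'\Psi^2-\int a'\Big(\frac s2\Psi^2+\mut z_1^\flat\Psi\Big)-\mut\int az_1^\flat\,\p_1\Psi+O(\varrho).
\]
The first term on the right is nonpositive. On completing the square, the second is at most $C\delta\norm{z_1^\flat}^2\lesssim\varrho$. In the third we use \eqref{z-psi}. This gives
\begin{equation}\label{A1}
\frac12\frac d{dt}\int(\Phi^2+a\Psi^2)+c\norm{\p_1\Psi}^2\lesssim\varrho .
\end{equation}
Next, $\frac d{dt}\int\Psi\,\p_1\Phi=\int(\p_t\Psi\,\p_1\Phi-\p_1\Psi\,\p_t\Phi)$. Substituting \eqref{anti-lin} and using Young's inequality, we find
\begin{equation}\label{A2}
\frac d{dt}\int\Psi\,\p_1\Phi+c\norm{\p_1\Phi}^2\lesssim\norm{\p_1\Psi}^2+\norm{\nabla W}^2+\varrho .
\end{equation}
Let $\cA=\frac12\int(\Phi^2+a\Psi^2)+\theta\int\Psi\,\p_1\Phi$ with a small fixed $\theta>0$. By \eqref{A1}, \eqref{A2} and \eqref{poincare}, we have $\cA'+cn^2\lesssim\norm{\nabla W}^2+\varrho$. The part $\kappa n^2$ of $\varrho$ is absorbed on the left.
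\end{proof}

\begin{Lem}\label{Lem-H3}
The perturbation satisfies
\begin{equation}\label{est-H3}
\frac d{dt}E_3(W)+c\,\cD_3(W)\lesssim\kappa n^2+\e e^{-ct}.
\end{equation}
\end{Lem}

\begin{proof}
Take $V_*=\hat V$ in \eqref{difference}. By \eqref{product}, \eqref{close} and Lemma \ref{Lem-error},
\[
\cP_VW=G^s+G^e,\qquad G^s:=-z_1\p_1V^s-\big(B(P)-B(\hat P)\big)\cL V^s,\qquad\norm{G^e}_3\lesssim\e e^{-ct}.
\]
We have $\norm{G^s}\lesssim\delta n$ and $\norm{G^s}_3^2\lesssim\delta^2\norm{(q,z_1)}_3^2\lesssim\delta^2(n^2+\cD_3)$. The shock is planar and $B$ is diagonal, so the last two components of $G^s$ vanish. Thus $z_2$ and $z_3$ are paired only with $G^e$ in the integral in \eqref{linear}, and that integral is $\lesssim\delta n^2+\e e^{-ct}$. Lemma \ref{Lem-linear} with $k=3$ gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-apriori}]
Add $\theta$ times \eqref{est-anti} to \eqref{est-H3}. First fix $\theta>0$ so small that $E_3+\theta\cA\sim N^2$ and the term $\theta\norm{\nabla W}^2$ is absorbed by $\cD_3$. Then take $\kappa$ small compared with $\theta$. We obtain
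\[
\frac d{dt}(E_3+\theta\cA)+c(\cD_3+n^2)\lesssim\e e^{-ct},
\]
and integration in time gives \eqref{apriori}.
\end{proof}

\section{Local existence}\label{Sec-local}

\begin{proof}[Proof of Proposition \ref{Prop-local}]
By Lemmas \ref{Lem-per} and \ref{Lem-error}, we can apply Lemma \ref{Lem-local} on $\Omega$ with $k=3$ and $V_*=\hat V$. The right sides of \eqref{anti} are then continuous in time with values in $L^2(\R)$. Subtract the conservation laws for $U$ and $\hat U$ and average over $\T^2$. The result shows that the $x_1$-derivatives of these right sides are $\p_t\phi^\flat$ and $\p_t\psi_1^\flat$. So $\p_1(\Phi,\Psi)-(\phi,\psi_1)^\flat$ is independent of $t$, and it vanishes by \eqref{data}.
\end{proof}

\section{Time-asymptotic stability}\label{Sec-stab}

\begin{proof}[Proof of Theorem \ref{Thm-pert}]
Let $\kappa$ be as in Proposition \ref{Prop-apriori}. If $\kappa_0$ is small, \eqref{apriori} improves the bound $N\le\kappa/2$ on any interval $[0,T]$ to $N\le\kappa/4$. Since $N$ is continuous, the solution is global and \eqref{apriori} holds for all $t$.

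By \eqref{difference}, $\p_tW$ is bounded in $H^1$. So $\norm{\nabla W}^2$ is Lipschitz in $t$. It is also integrable, and hence tends to zero. Therefore
\[
\ulnorm W0^2\le\sup_{x_1}\,(|W|^2)^\flat\le2\norm W\norm{\p_1W}\to0 .
\]
The Gagliardo-Nirenberg inequality on the cells $Q_y$ now gives $\norm W_{W^{1,\infty}}\lesssim\ulnorm W0^{1/6}\norm W_3^{5/6}\to0$.
\end{proof}

The decay of the non-zero modes is the third application of Lemma \ref{Lem-linear}.

\begin{Lem}\label{Lem-planar}
There is $\kappa>0$ with the following property. Let $V\in C([0,\infty);H^3_{\rm ul})$, with $u\in L^2_{\rm loc}([0,\infty);H^4_{\rm ul})$, solve \eqref{NS} on $\Omega$. If $\ulnorm{V-\bar V_-}3\le\kappa$ for all $t$, then
\[
\ulnorm{\p_iV(t)}2\lesssim e^{-ct}\ulnorm{\p_iV(0)}2,\qquad i=2,3 .
\]
\end{Lem}

\begin{proof}
Fix $y\in\R$ and put $\omega=1/\cosh(\kappa(x_1-y))$. In this proof $W=(q,z)$ stands for $\omega\,\p_iV$, which lies in $\BB_2(T)$ for all $T$. Differentiating $\cP_VV=0$, we get
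\[
\cP_VW=-z\cdot\nabla V-qB'(P)\cL V+(\cP_V-\omega\cP_V\omega^{-1})W=:G .
\]
The operator $\omega\cP_V\omega^{-1}$ is $\cP_V$ with $\p_1$ replaced by $\p_1+\kappa\tanh(\kappa(x_1-y))$. So the coefficients of $\cP_V-\omega\cP_V\omega^{-1}$ are $O(\kappa)$ in $H^3_{\rm ul}$. This operator has order zero in the pressure equation and order one in the velocity equations. Since also $\ulnorm{\nabla V}2+\ulnorm{\cL V}1\lesssim\kappa$, \eqref{product} gives $[G]_2\lesssim\kappa\norm W_2$.

The right side of \eqref{linear} with $k=2$ is therefore $\lesssim\kappa\norm W_2^2$. But $W^\flat=0$, so $\norm W_2^2\lesssim\cD_2(W)$ by the Poincar\'e inequality on $\T^2$. For a fixed small $\kappa$ we conclude that $E_2'+cE_2\le0$. Hence, uniformly in $y$,
\[
\norm{\p_iV(t)}_{H^2(Q_y)}\lesssim\norm{W(t)}_2\lesssim e^{-ct}\norm{W(0)}_2\lesssim e^{-ct}\ulnorm{\p_iV(0)}2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm}]
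We first verify \eqref{data}. Let $d=X_0-Y_0$. By \eqref{zero-mass-2}, $|d|\lesssim\e/(|s|\delta)$, so $|d|\le1$ for small $\gamma_0$. Put
\[
\Lambda(\xi):=M_1(0)\Big(\int_0^1\eta(\xi+\theta d)\,d\theta-\chi(\xi)\Big).
\]
Then $\norm\Lambda_4\lesssim\e\delta^{-1/2}\le\gamma_0$ by \eqref{tail}, and $\Lambda'=m_1^s(\xi+d)-m_1^s(\xi)-M_1(0)\chi'$ by \eqref{zero-mass-2}. Since $w_\pm(0)=w_0$ and $M_0=0$,
\[
(\phi,\psi)(0)=(\phi_0,\psi_0)+\big(0,\ \Lambda',\ -M_2(0)\chi',\ -M_3(0)\chi'\big).
\]
So \eqref{data} holds with $(\Phi,\Psi)(0)=(\Phi_0,\Psi_{01}+\Lambda)$, and $N(0)\lesssim\nu+\gamma_0$.

Theorem \ref{Thm-pert} therefore applies when $\delta_0,\gamma_0,\nu_0$ are small. As $\norm{\rho-\hat\rho}_3\lesssim\norm q_3$, it gives existence and uniqueness in the class \eqref{exist} with $(\hat\rho,\hat u)$ in place of $(\tilde\rho,\tilde u)$. By Lemma \ref{Lem-shift}, the two classes coincide. The limit \eqref{behavior} follows from Theorem \ref{Thm-pert} and \eqref{close}.

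The solution is classical. Indeed, $V\in C_tH^3_{\rm loc}$ and $\p_tV\in C_tH^1_{\rm loc}$, so $V$, $\nabla V$ and $\p_tP$ are H\"older continuous. Interior Schauder estimates for the velocity equation then show that $\p_tu$ and $\nabla^2u$ are continuous for $t>0$.

Finally, \eqref{close} and \eqref{apriori} give $\ulnorm{V-\bar V_-}3\lesssim\delta+N(0)+\e^{1/2}$, so Lemma \ref{Lem-planar} applies. The datum $U(0)$ is the sum of $w_0+(\phi_0,\psi_0)$ and a function of $x_1$ alone. Hence $\ulnorm{\p_iV(0)}2\lesssim\e+\nu$ for $i=2,3$. Since $H^2_{\rm ul}\subset L^\infty$,
\[
\norm{(\rho^\sharp,u^\sharp)}_{L^\infty}\lesssim\norm{(\p_2V,\p_3V)}_{L^\infty}\lesssim(\e+\nu)e^{-ct},
\]
which is \eqref{exp}.
\end{proof}

\appendix

\section{Shift curves}\label{App-shift}

\begin{proof}[Proof of Lemma \ref{Lem-shift}]
Let $(i,Z)$ be $(0,X)$ or $(1,Y)$. Let $\sigma$ be the $i$-th component of $U_+-U_-$, and let $\bar\sigma$ be that of $\jump U$. Then $|\sigma-\bar\sigma|\lesssim\e e^{-ct}$, and $\sigma=\bar\sigma$ at $t=0$. Since $\eta'\ge0$ and $\int\eta'=1$, the denominator in \eqref{ode} has modulus at least $|\bar\sigma|/2$ for small $\gamma_0$. In the rest of this proof, constants may depend on the shock. The right side of \eqref{ode} is Lipschitz in $Z$ and is $O(e^{-ct})$. So $Z$ is global and bounded.

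Consider
\[
I(t):=\int_\Omega\sigma\,\big(\eta(x_1-st-Z)-\chi(\xi)\big)dx .
\]
The conservation laws for $U_\pm$ give $(\p_t+s\p_1)\sigma^\flat+\p_1h_i^\flat=0$. By \eqref{ode} and \eqref{unfold},
\[
I'=\int_\Omega(h_i-Z'\sigma)\,\eta'(x_1-st-Z)\,dx-\int_\Omega h_i\chi'\,dx=-\mean{h_i}=M_i' .
\]
On the other hand, $I=\bar\sigma\big(X_0-Z+\int_\R(\eta-\chi)\big)+O(e^{-ct})$, and the error vanishes at $t=0$. Consequently
\[
\bar\sigma\big(X_0-Z(t)\big)=\bar\sigma\big(X_0-Z(0)\big)-M_i(0)+O(e^{-ct}).
\]
The constant on the right is zero: for $i=0$ because $M_0=0$, and for $i=1$ by \eqref{zero-mass-2}. Thus $Z-X_0=O(e^{-ct})$.

Replacing $X$ and $Y$ by $X_0$ therefore changes $(\tilde\rho,\tilde m)$ by $O(e^{-ct})$ in $H^4(\Omega)$. The resulting function is
\[
U_-+\eta\,(U_+-U_-)=\hat U+(\eta-\chi)(w_+-w_-)-M\chi',
\]
and the last two terms are also $O(e^{-ct})$ in $H^4(\Omega)$. All these differences are continuous in time. Both densities are bounded below, so \eqref{product} transfers the conclusion to the velocities.
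\end{proof}

\section{Errors of ansatz}\label{App-error}

\begin{proof}[Proof of Lemma \ref{Lem-error}]
Write $\cF=(\cF_1,\cF_2,\cF_3)$ and
\[
K:=\cF[\hat U]-\cF[U^s]-(1-\chi)\big(\cF[U_-]-\cF[\bar U_-]\big)-\chi\big(\cF[U_+]-\cF[\bar U_+]\big).
\]
The functions $U^s$ and $U_\pm$ solve \eqref{NS}. So \eqref{RH}, \eqref{hM} and \eqref{ansatz} give
\[
\cR=\sum_{i=1}^3\p_iK_i+r,\qquad r:=\chi'\,(h-\mean h)-sM\chi'' .
\]
The function $r$ is supported in $|\xi|\le1$ and satisfies $\norm r_3\lesssim\e e^{-ct}$. Its integral over $\Omega$ vanishes by \eqref{unfold}. Hence $\int_{-\infty}^{x_1}r^\flat$ is also supported in $|\xi|\le1$, and it is $O(\e e^{-ct})$.

We claim that $\norm K_4\lesssim\e e^{-ct}$. The map $U\mapsto\cF[U]$ is smooth from a fixed neighborhood of $\bar U_\pm$ in $H^5(Q_y)$ into $H^4(Q_y)$, with bounded first and second derivatives. On $|\xi|\le1$, each of the three differences in $K$ is therefore $O(\e e^{-ct})$ in $H^4$. On $\pm\xi\ge1$, $K$ is the second difference
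\[
K=\cF[U^s+w_\pm]-\cF[U^s]-\cF[\bar U_\pm+w_\pm]+\cF[\bar U_\pm].
\]
On every cell in that region we thus have
\[
\norm K_{H^4(Q_y)}\lesssim\norm{U^s-\bar U_\pm}_{H^5(Q_y)}\norm{w_\pm}_{H^5(\T^3)} .
\]
Square and sum over the cells. Since $\norm{U^s-\bar U_\pm}_{H^5(\pm\xi>0)}\lesssim\delta^{1/2}$ by \eqref{tail}, the claim follows.

Therefore $\norm\cR_3\lesssim\e e^{-ct}$, and $S:=K_1^\flat+\int_{-\infty}^{x_1}r^\flat$ has the required bound. By the chain rule $R=\frac{\p V}{\p U}(\hat U)\,\cR$, so $\norm R_3\lesssim\e e^{-ct}$ as well. Continuity in time follows from that of $w_\pm$ in $H^6(\T^3)$.
\end{proof}

\end{document}
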